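\documentclass{amsart}
\usepackage{amssymb}

\begin{document}

\title[Energy obstructions]{Energy obstructions to closed
boundary-value problems in cold plasma and transonic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Closed boundary-value problems for self-adjoint elliptic-hyperbolic
operators are shown to be ill-posed in the natural weighted energy
space, except in rigid geometries. For the cold plasma operator, on
every domain containing the origin and under Dirichlet, conormal or
mixed conditions, a generic square-integrable source admits no solution
of finite energy. For a class which includes the Tricomi and cold
plasma operators, solvability of the Dirichlet problem forces almost
every reflected characteristic to be closed, and to meet the sonic
curve a number of times not divisible by four. This condition is sharp
for the Tricomi operator on rectangles. If the boundary meets the sonic
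curve at an acute angle, even smooth sources fail. Published
well-posedness theorems for star-shaped domains are thereby disproved.
\textit{MSC2020}: 35M12, 35D30, 35R25, 82D10.
\end{abstract}
\maketitle

\section{Introduction}

The equation
\begin{equation}\label{main}
Lu\equiv\left[K(x,y)u_x\right]_x+u_{yy}=f
\end{equation}
is elliptic where $K>0$ and hyperbolic where $K<0$. The choice $K=y$
gives the Tricomi equation of transonic flow. The choice $K=x-y^2$
gives the self-adjoint form of a model for waves in cold plasma
\cite{PF}, \cite{W}. In that model the interest centers on the origin,
where the \emph{sonic curve} $K=0$ touches the flux line $x=0$.

A wave in a cavity is subject to a condition on the whole boundary.
Such \emph{closed} problems tend to be over-determined in classes of
smooth functions. For a version of the cold plasma model this was shown
in \cite{MSW}, where the search for a correct formulation was put
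forward as an outstanding problem. The leading candidate has been the
space $H^1_0(\Omega;K)$ of functions of finite energy. Lupo, Morawetz,
and Payne \cite{LMP} based a theory for equations of Tricomi type on
the inequality
\begin{equation}\label{apriori}
\|u\|_{L^2(\Omega;|K|)}\le C\|Lu\|_{H^{-1}(\Omega;K)},
\qquad u\in C_0^\infty(\Omega),
\end{equation}
which they associated with star-shaped domains. It implies existence
and uniqueness in that space whenever $|K|^{-1/2}f\in L^2$. Otway
\cite{O1} brought the method to the cold plasma model, and left open
the uniqueness of solutions to closed problems. Well-posedness was
later asserted in \cite{O2}, for star-shaped domains having the origin
on their boundary; see also \cite{LMoP}.

We show that this formulation fails on all but exceptional domains, and
we identify the geometric reason.

In Sec.\ 3 we treat the cold plasma model on an \emph{arbitrary} open
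set containing the origin, under Dirichlet, conormal or mixed
conditions. The sources in $L^2$ which admit a solution of finite
energy form a set of infinite codimension and first category
(Theorem 3). No assumption is made on the boundary.

In Sec.\ 4 we prove a rigidity theorem for general $K$ and piecewise
smooth domains. If the Dirichlet problem is solvable for all sources in
$L^2$, or even up to finitely many conditions, then almost every
characteristic closes up after finitely many reflections, and the
number of its reflections at the sonic curve is not divisible by four
(Theorem 4). Domains of solvability are therefore nowhere dense. For
the Tricomi equation on rectangles the condition is necessary and
sufficient (Theorem 6).

In Sec.\ 5 we show that smoother sources are no remedy if the boundary
meets the sonic curve at an acute angle (Theorem 7). In Sec.\ 6 we give
counterexamples to the star-shaped theorems of \cite{O1} and \cite{O2},
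and locate the gap in their proofs. We do not prove a converse to
Theorem 4 on general domains, and we do not treat the non-self-adjoint
variants of the model. Solutions of infinite energy are not excluded by
our results.

All of these conclusions rest on one observation, made in Sec.\ 2. A
solution of finite energy in a closed cavity absorbs no net power. A
source must therefore radiate in both directions along a
characteristic, and the energy stored along that characteristic must
remain bounded.

Several of the tools are classical. The role of reflected
characteristics in the Dirichlet problem for the wave equation goes
back to John \cite{J}; see \cite{DWZ} for its modern form. Morawetz
\cite{M} studied solutions of the closed Tricomi problem which are
singular where the boundary meets the sonic line. The testing of
estimates on concentrated waves follows Ralston \cite{R}. We carry such
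waves through the sonic curve by the normal form of Cibrario \cite{C}
and by Airy functions, as in \cite{Lu}. The length-area argument of
Sec.\ 4 is modeled on Fuglede \cite{F}, and the expansion of Sec.\ 5 on
the adiabatic modes of waveguide theory. Rectangles have been studied
by separation of variables in \cite{Kh} and \cite{S}.

The following hypotheses hold throughout. The real function $K$ is
analytic, and at each of its zeros
\begin{equation}\label{K}
K_y\ne0\qquad\mbox{or}\qquad K_xK_{yy}\ne0.
\end{equation}
The set $\Omega\subset\mathbb R^2$ is open, and from Sec.\ 4 on it is
bounded. We write $\Omega^-=\Omega\cap\{K<0\}$, and $B$ always denotes
an open disc whose closure lies in $\Omega^-$. Functions are
complex-valued. As $L$ is real, nonexistence for a complex source
implies nonexistence for its real or imaginary part.

\section{Inequalities for the energy carried by a ray}

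Denote by $(\,,\,)$ and $\|\cdot\|$ the inner product and norm of
$L^2(\Omega)$. Let $H^1(\Omega;K)$ be the Hilbert space with norm
\[
\|u\|_K=\left[\iint_\Omega\left(|K||u_x|^2+|u_y|^2+|u|^2\right)
dxdy\right]^{1/2},
\]
where $u_x$ is taken on $\{K\ne0\}$. Let $H^1_0(\Omega;K)$ be the
closure of $C_0^\infty(\Omega)$ in this space. A closed boundary
condition is specified by a closed subspace $\mathcal V$ with
\[
H_0^1(\Omega;K)\subset\mathcal V\subset H^1(\Omega;K).
\]
The two extremes are the Dirichlet and conormal conditions, and mixed
conditions lie between them. For $w\in\mathcal V$ we regard $Lw$ as the
functional
\[
\langle Lw,v\rangle=-\iint_\Omega\left(Kw_x\bar v_x+w_y\bar v_y\right)
dxdy,\qquad v\in\mathcal V,
\]
and we denote the dual norm by $\|\cdot\|_*$. A \emph{weak solution} is
an element $u\in\mathcal V$ such that $\langle Lu,v\rangle=(f,v)$ for
all $v\in\mathcal V$.

\bigskip

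\textbf{Lemma 1}. \emph{If $u$ is a weak solution with source $f\in
L^2(\Omega)$, then for every $w\in\mathcal V$}
\begin{equation}\label{dual}
|(f,w)|\le\|Lw\|_*\|u\|_K
\end{equation}
\emph{and}
\begin{equation}\label{flux}
|\operatorname{Im}(f,w)|\le\|Lw-f\|_*\|u\|_K.
\end{equation}

\emph{Proof}. By symmetry,
\[
\overline{(f,w)}=\langle Lw,u\rangle=(f,u)+\langle Lw-f,u\rangle .
\]
The number $(f,u)=\langle Lu,u\rangle$ is real. \hfill$\square$

\bigskip

Let $\mathcal R(B)$ be the space of those $f\in L^2(B)$ which, extended
by zero, admit a weak solution. We say that the problem is
\emph{ill-posed on $B$} if $\mathcal R(B)$ has infinite codimension in
$L^2(B)$.

The space $\mathcal R(B)$ is the continuous image of the Hilbert space
of pairs $(u,f)$ with $Lu=f$. The open mapping theorem thus gives an
alternative. If the problem is ill-posed on $B$, then the solvable
sources are of first category, both in $L^2(B)$ and in $L^2(\Omega)$.
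If it is not, then $\mathcal R(B)$ is closed, and each $f\in\mathcal
R(B)$ has a weak solution with
\begin{equation}\label{bound}
\|u\|_K\le C\|f\|.
\end{equation}

\subsection{Rays}

In $\Omega^-$ there are two families of characteristics,
$dx/dy=\pm\sqrt{-K}$. A maximal characteristic arc in $\Omega^-$ is
called a \emph{segment}. Put $m=|K|^{-1/4}$. If $\phi$ is a first
integral of one of the families, then the vector
$J\phi=(K\phi_x,\phi_y)$ is tangent to that family, and
\begin{equation}\label{J}
m^2J\phi=\pm(\phi_y,-\phi_x),\qquad
m^2\,dxdy=\frac{|d\phi\,dy|}{|\phi_y|}.
\end{equation}

We call a point of $\partial\Omega^-$
\begin{itemize}
\item a \emph{turning point} if it lies in $\Omega$ and $K_y\ne0$
there;
\item a \emph{wall point} if $K<0$ there and $\Omega$ is locally one
side of a smooth noncharacteristic curve;
\item an \emph{absorbing point} if $K<0$ there and $\Omega$ is locally
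one side of a characteristic.
\end{itemize}
Turning points and wall points are \emph{vertices}. Exactly one segment
of each family ends at a vertex; for turning points see (\ref{normal})
in the Appendix. A \emph{ray} is a maximal chain of segments joined at
vertices, and it is \emph{closed} if it is periodic. A \emph{path} is a
compact piece of a ray having finitely many vertices. It is
\emph{simple} if it passes no point twice along the same family.

A ray cannot traverse a segment in both directions. If it did, then by
following the two passages toward each other we would find a segment
which succeeds itself, whereas the families alternate. Hence every path
on a non-closed ray is simple.

Fix a point of $B$ and one of the families. Choose a short open
horizontal interval $I\subset\{y=y_0\}$ through the point, and
$y_1>y_0$, so that the characteristics of this family which rise from
$\overline I$ to the height $y_1$ fill a compact set $Q\subset B$.
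Label the points of $I$ by $s=\pm x$, and let $\gamma_s$ be the ray
which starts upward from $s$. Near the $j$th segment of $\gamma_s$, the
labels of the neighboring rays define a smooth first integral $\phi_j$
with $d\phi_j\ne0$. We choose the sign of $s$ so that
$\partial_y\phi_0>0$.

Then \emph{$J\phi_j$ points in the direction of travel for every $j$.}
Indeed, at a wall point $\phi_{j-1}=\phi_j$ on the boundary, so by
(\ref{J}) the normal components of $J\phi_{j-1}$ and $J\phi_j$ are
opposite. At a turning point the components transversal to the sonic
curve have opposite signs by (\ref{normal}).

The \emph{energy} of a path $\gamma$ starting on $I$ is
\[
E(\gamma)=\sum_j\int|\partial_y\phi_j|\,|dy|,
\]
the $j$th integral being taken over the $j$th segment of the path.
Suppose that $\gamma_{s_0}$ is closed, with $n$ segments in a period.
For $s$ near $s_0$, the $n$th segment of $\gamma_s$ crosses $I$ at a
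point $T(s)$. We call $T$ the \emph{return map}. Because
$\phi_n=T^{-1}\circ\phi_0$, the rule for the direction of $J\phi_n$
gives $T'>0$.

\bigskip

\textbf{Theorem 2}. \emph{Suppose that the problem is not ill-posed on
$B$. Then there is a constant $C$ such that}
\begin{equation}\label{E}
E(\gamma)\le C
\end{equation}
\emph{for every path $\gamma$ which starts on $I$ and has no vertices.
If $\mathcal V=H^1_0(\Omega;K)$, then in addition:}

\emph{a) inequality (\ref{E}) holds for all simple paths starting on
$I$;}

\emph{b) no ray $\gamma_s$ ends at an absorbing point;}

\emph{c) if $\gamma_{s_0}$ is closed and its return map is the identity
near $s_0$, then the number of turning points in a period is not
divisible by four.}

\bigskip

\emph{Proof}. Let $\gamma$ be a simple path on $\gamma_{s_0}$, and let
$I'$ be a small interval about $s_0$. Put
\[
G(s)=b(s)e^{i\lambda s},\qquad b\in C_0^\infty(I'),\qquad
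\int|b|^2ds=1 .
\]
Define $c_0=1$, and let $c_j=-c_{j-1}$ after a wall point and
$c_j=-ic_{j-1}$ after a turning point. Let $\chi$ be a cut-off along
$\gamma$, given on the $j$th segment by a function $\chi_j(y)$.
Proposition 9 of the Appendix provides $w\in H_0^1(\Omega;K)$ such that
\begin{equation}\label{beam}
w=\sum_jc_j\chi_jmG(\phi_j)\ \mbox{ on }Q,\qquad
Lw=\sum_j2c_j\chi_j'm\,\partial_y[G(\phi_j)]+r,
\end{equation}
where $\|r\|_*\to0$ as $\lambda\to\infty$. The $j$th terms are
supported in the strip swept out by the $j$th segments of the rays from
$I'$. For small $I'$, strips of the same family are disjoint.

Fix, independently of $\gamma$, a smooth function $\chi_*(y)$ which
rises from $0$ to $1$ inside $(y_0,y_1)$. Take as source
\[
f=2\chi_*'m\,\partial_y[G(\phi_0)],
\]
which is supported in $Q$ and depends linearly on $b$. Fix a subspace
of $C_0^\infty(I')$ whose dimension is finite and exceeds the
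codimension of $\mathcal R(B)$. For each $\lambda$ we can choose $b$ on
its unit sphere so that $f\in\mathcal R(B)$. All limits below are
uniform on that sphere. By (\ref{bound}), for large $\lambda$ there is
a weak solution with
\begin{equation}\label{ulam}
\|u\|_K\le C_1\lambda,
\end{equation}
where $C_1$ is independent of $\gamma$, $I'$ and $b$.

Let $\chi_0=\chi_*$ on $[y_0,y_1]$. By (\ref{J}), the term $j=0$
contributes to $(f,w)$ the amount
\[
\iint2\chi_*'\chi_*\left(i\lambda|b|^2+b'\bar b\right)ds\,dy
=i\lambda+O(1).
\]
The other terms of the same family contribute nothing. Those of the
other family contribute $o(\lambda)$, as the phase $\phi_0-\phi_j$ has
no critical point. Thus
\begin{equation}\label{power}
(f,w)=i\lambda+o(\lambda).
\end{equation}

\emph{Inequality (\ref{E}).} Let $E'$ be the energy of the part of
$\gamma$ which follows its first passage through $Q$. It suffices to
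bound $E'$, and we may assume $E'>0$. On this part choose smooth
functions $0\le\nu_j(y)\le1$, vanishing near the vertices and the ends,
with
\[
E''\equiv\sum_j\int\nu_j|\partial_y\phi_j|\,|dy|\ge E'/2 .
\]
Let $\chi$ decrease there from $1$ to $0$ at the rate
$|\chi_j'|=\nu_j|\partial_y\phi_j|/E''$, the right side being evaluated
on $\gamma$. Define $Z=\sum c_j\chi_j'mG(\phi_j)$, using only the
decreasing part of $\chi$. Then
\[
Lw-f=2Z_y+r',\qquad\|r'\|_*\to0,
\]
because terms in which $G$ is not differentiated tend to zero in
$\|\cdot\|_*$ (step 1 of Proposition 9). Each point lies in at most two
strips. So by (\ref{J}),
\[
\|Z\|^2\le2\int|b(s)|^2\sum_j\int_{\gamma_s}
\frac{(\chi_j')^2}{|\partial_y\phi_j|}\,|dy|\,ds .
\]
At $s=s_0$ the inner sum is at most $1/E''\le2/E'$. Hence
$\|Z\|^2\le8/E'$ if $I'$ is small. Inserting (\ref{ulam}) and
(\ref{power}) into (\ref{flux}) and letting $\lambda\to\infty$, we find
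that $1\le2C_1(8/E')^{1/2}$. This proves (\ref{E}), in both of the
cases asserted.

\emph{Assertion b).} If the ray ends at an absorbing point, Proposition
9 allows $\chi$ to remain equal to $1$ after its initial rise. Then
$\|Lw-f\|_*\to0$, and (\ref{flux}), (\ref{ulam}), (\ref{power}) are
incompatible.

\emph{Assertion c).} Let a period contain $n$ vertices, $k$ of them
turning points. As $n$ is even, $c_n=(-1)^{n-k}(-i)^k=i^k$. If four
divides $k$, Proposition 9 allows $\chi\equiv1$ around the closed ray,
and then $\|Lw\|_*\to0$. The computation which gave (\ref{power}) now
gives $(f,w)=2i\lambda+o(\lambda)$. This contradicts (\ref{dual}) and
(\ref{ulam}). \hfill$\square$

\section{Nonexistence in the cold plasma model}

Rays which pass close to the origin have their frequency raised by an
arbitrarily large factor. By Theorem 2, no choice of boundary can
compensate for this.

\bigskip

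\textbf{Theorem 3}. \emph{Let $K=x-y^2$, let $\Omega$ be any open set
containing the origin, and let $\mathcal V$ be any closed boundary
condition. Then every neighborhood of the origin contains a disc $B$ on
which the problem is ill-posed. In particular, the sources in
$L^2(\Omega)$ which admit a weak solution form a subspace of infinite
codimension and first category.}

\bigskip

\emph{Proof}. Consider the family $dx/dy=p$, where $p=\sqrt{y^2-x}$.
Parametrize its curves by $d\tau=dy/(2p)$. From $x=y^2-p^2$ we obtain
the linear system
\[
\dot y=2p,\qquad\dot p=2y-p,
\]
with eigenvalues $\mu_\pm=(-1\pm\sqrt{17})/2$. For $a>0$ and
$\delta\ge0$ it has the solutions
\[
(y,p)=-ae^{\mu_-\tau}(2,\mu_-)+\delta e^{\mu_+\tau}(2,\mu_+),
\]
along which $p>0$. Fix a small $a$. For $0<\delta<a$ define
$\tau_\delta$ by $\delta e^{\mu_+\tau_\delta}=a$. For
$-1\le\tau\le\tau_\delta$ we have $|y|+p\le Ca$, so the curve stays in
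$\Omega^-$ and in the given neighborhood.

Center $B$ and $I$ at the point which corresponds to $\delta=\tau=0$.
For small $\delta$ the curve crosses $I$ at a time $\tau_0=o(1)$. Its
part $\tau_0\le\tau\le\tau_\delta$ is a path $\gamma$ without vertices.
Differentiating the equation $\phi_y+p\phi_x=0$ in $x$ gives
$d\phi_x/d\tau=\phi_x$, so $|\phi_x|=e^{\tau-\tau_0}$. On the interval
$[\tau_\delta-1,\tau_\delta]$ we have $p\ge a\mu_+e^{-\mu_+}$.
Therefore
\[
E(\gamma)=\int_{\tau_0}^{\tau_\delta}2p^2e^{\tau-\tau_0}\,d\tau
\ge ce^{\tau_\delta}
\]
with $c>0$ independent of $\delta$. As $\delta\to0$ this violates
(\ref{E}). \hfill$\square$

\section{Inequalities leading to closed rays}

From now on $\mathcal V=H^1_0(\Omega;K)$. We call a bounded open set
$\Omega$ \emph{regular} if every point of $\partial\Omega^-$, outside a
finite set $S$, is a turning point, a wall point or an absorbing point.
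Corners and characteristic arcs are permitted. For example, $\Omega$ is
regular if it is bounded by finitely many analytic arcs, none of them
contained in the sonic curve. A property holds for \emph{almost every
ray through $B$} if it holds for almost every $s\in I$, for each choice
of $I$ and of the family.

\bigskip

\textbf{Theorem 4}. \emph{Let $\Omega$ be regular, and suppose that the
Dirichlet problem is not ill-posed on $B$. Then almost every ray
through $B$ is closed. Moreover, for every closed ray through $B$, the
return map is locally the identity, and the number of turning points in
a period is not divisible by four.}

\bigskip

\emph{Proof}. Let $N\subset I$ be the Borel set of labels of non-closed
rays. By Theorem 2, for $s\in N$ the forward ray $\gamma_s$ has finite
total energy and does not end at an absorbing point. Suppose that $N$
has positive measure.

\emph{Step 1. Reduction to rays which do not return.} Let $T_k(s)$ be
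the point at which $\gamma_s$ crosses $I$ for the $k$th time after its
start, upward and along the original family. Rays can be traced
backward uniquely, so $T_k$ is injective. Its domain is a countable
union of Borel sets, on each of which it agrees with a local
diffeomorphism. Hence
\[
\int|T_k'|\,ds\le|I|.
\]
The passage through $Q$ which follows the $k$th return contributes at
least $c/|T_k'(s)|$ to the energy, with $c>0$ fixed. So if $s\in N$
returns infinitely often, then $|T_k'(s)|\to\infty$. By Fatou's lemma
such $s$ form a null set. Passing to the points of last return, we
obtain a set $N'\subset N$ of positive measure whose rays never return.

No oriented segment is used twice by the forward rays from $N'$.
Otherwise, on tracing the two passages backward, we would find a
return. Thus these rays cover each point of $\Omega^-$ at most four
times, once for each family and direction. By (\ref{J}), for every
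measurable $F\ge0$,
\begin{equation}\label{area}
\int_{N'}\int_{\gamma_s}\frac{F}{|\phi_y|}\,|dy|\,ds
\le4\iint_{\Omega^-}|K|^{-1/2}F\,dxdy,
\end{equation}
where $\phi=\phi_j$ on the $j$th segment.

\emph{Step 2. The set $S$ has zero capacity.} We construct a function
$\psi$, smooth off $S$ and tending to $+\infty$ at each point of $S$,
for which
\begin{equation}\label{cap}
\iint_{\Omega^-}|K|^{-1/2}\left(|K|\psi_x^2+\psi_y^2\right)dxdy<\infty.
\end{equation}
Translate a point of $S$ to the origin, and let $l$ be the order of
vanishing of $K(0,y)$ at $y=0$. By (\ref{K}), $l\le2$. Put
$x=r^{1+l/2}X$ and $y=rY$. As $r\to0$, the function $r^{-l}K$ converges
in $C^1$ on the square $|X|,|Y|\le1$ to
\[
K(0,0),\qquad K_y(0,0)Y,\qquad\mbox{or}\qquad
K_x(0,0)X+\tfrac12K_{yy}(0,0)Y^2,
\]
according as $l=0,1$ or $2$. In each case the limit has no critical
zero. So the integrals of $|r^{-l}K|^{\pm1/2}$ over the square remain
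bounded.

Let $\psi_r$ be a fixed cut-off in $(X,Y)$, supported in the square and
equal to $1$ for $|X|,|Y|\le1/2$. The integral in (\ref{cap}) is
invariant under the rescaling, so for $\psi_r$ it is bounded
independently of $r$. The functions $\psi_{2^{-j}}$ have gradients with
disjoint interiors of support. Hence
$\sum_{j\ge j_0}j^{-1}\psi_{2^{-j}}$ satisfies (\ref{cap}) and tends to
infinity at the point. Sum these functions over $S$.

\emph{Step 3. Conclusion that $N$ is null.} The function $|K|^{-1/2}$
is locally integrable by (\ref{K}). So the right side of (\ref{area})
is finite for $F=1+|K|\psi_x^2+\psi_y^2$. Along a ray
$|dx|=|K|^{1/2}|dy|$. For almost every $s\in N'$, the Schwarz
inequality therefore gives
\[
\int_{\gamma_s}\left(|dy|+|d\psi|\right)\le
\left(\int_{\gamma_s}|\phi_y|\,|dy|\right)^{1/2}
\left(\int_{\gamma_s}\frac{3F}{|\phi_y|}\,|dy|\right)^{1/2}<\infty.
\]
Such a forward ray has finite length, so it converges to a point $P$.
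Moreover $\psi$ has a finite limit along it, so $P\notin S$.

If the ray has finitely many segments, then $P\in\partial\Omega^-$ is
neither a vertex nor an absorbing point. If it has infinitely many,
then its vertices accumulate at $P\in\partial\Omega^-$. In that case
$P$ is not absorbing, as there are no vertices near an absorbing point.
Nor is $P$ a vertex, as the segments which end near a given vertex have
lengths bounded below. In both cases $P\in S$. This contradiction shows
that $N$ is a null set.

\emph{Step 4. Closed rays.} Let $\gamma_{s_0}$ be closed, with return
map $T$. Suppose that $T(s)\ne s$ for some $s$ close to $s_0$. Let
$s_*$ be the fixed point nearest to $s$ in the closed interval joining
$s$ to $s_0$. Since $T$ is increasing, every point strictly between
$s_*$ and $s$ converges strictly monotonically to $s_*$ under iteration
of $T$ or of $T^{-1}$. This gives an interval of non-closed rays,
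contrary to step 3. So $T$ is the identity near $s_0$, and Theorem 2c)
completes the proof. \hfill$\square$

\bigskip

\textbf{Corollary 5}. \emph{Under the hypotheses of Theorem 4, there
are arbitrarily $C^\infty$-small deformations $\Omega'$ of $\Omega$
with the following property: the Dirichlet problem is ill-posed on $B$
for $\Omega'$, and for every regular image of $\Omega'$ under a
diffeomorphism sufficiently $C^1$-close to the identity. Thus the
regular domains with $\Omega^-\ne\emptyset$ which satisfy
(\ref{apriori}) are nowhere dense.}

\bigskip

\emph{Proof}. Take a closed ray through $B$. The coordinate $x$ is
strictly monotone along a segment. It remains so through a turning
point, where the two segments leave in the same $y$-direction with
opposite signs of $dx/dy$. So the ray contains a wall point $P$, which
it visits once in a period.

Deform the boundary near $P$, keeping $P$ fixed and changing the
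tangent there. The closed ray is unchanged. The derivative of its
return map is a product of factors, of which only the factor at $P$
changes. That factor is the ratio of the derivatives, along the
boundary, of fixed first integrals of the two families, and it is
locally a strictly monotone function of the tangent direction. So now
$T'\ne1$ at the fixed point. A fixed point with $T'\ne1$ persists under
$C^1$-small perturbations, and it is forbidden by Theorem 4.

Finally, by the Hahn-Banach theorem, (\ref{apriori}) implies
solvability for all $f\in L^2(B)$. \hfill$\square$

\subsection{The Tricomi equation on a rectangle}

The exceptional geometries left open by Theorem 4 do occur, and the
number four is the correct one.

\bigskip

\textbf{Theorem 6}. \emph{Let $K=y$ and $\Omega=(0,\ell)\times(-h,h_1)$,
where $\ell,h,h_1>0$, and put $\vartheta=2h^{3/2}/(3\ell)$. Suppose
that $\vartheta$ is rational and that its denominator in lowest terms
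is not divisible by four. Then the Dirichlet problem has a
finite-dimensional null space, and it is solvable for every $f\in
L^2(\Omega)$ orthogonal to that space. The null space is trivial for
all but countably many $h_1$. For every other value of $\vartheta$, the
problem is ill-posed on every $B$.}

\bigskip

\emph{Proof}. Unfold the reflections at the vertical sides. Between
consecutive turning points a ray advances by $2\vartheta\ell$ in
$\mathbb R/2\ell\mathbb Z$. So closed rays exist only for rational
$\vartheta$, and the number of their turning points is the denominator
of $\vartheta$. The last assertion follows from Theorem 4.

For the others, expand in the functions $\sin\xi x$, $\xi=k\pi/\ell$.
The coefficients must satisfy
\begin{equation}\label{ode}
u_k''-\xi^2yu_k=f_k,\qquad u_k(-h)=u_k(h_1)=0 .
\end{equation}
The homogeneous equation has the solutions
$A_1=\xi^{1/6}\mathrm{Ai}(\xi^{2/3}y)$ and
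$A_2=\xi^{1/6}\mathrm{Bi}(\xi^{2/3}y)$, with Wronskian $\xi/\pi$. The
standard bounds on Airy functions give $|A_1(y)A_2(y')|\le
C|yy'|^{-1/4}$ for $y'\le y$. Hence the particular solution
\[
-\frac\pi\xi\left[A_1(y)\int_{-h}^yA_2f_k\,dy'
+A_2(y)\int_y^{h_1}A_1f_k\,dy'\right]
\]
is bounded by $C\xi^{-1}|y|^{-1/4}\|f_k\|$. We correct its boundary
values by a combination of $A_1$ and $A_2/A_2(h_1)$, both of which are
$O(|y|^{-1/4})$. As $k\to\infty$, the numbers $A_1(h_1)$ and
$A_2(-h)/A_2(h_1)$ tend to zero, while
\[
A_1(-h)=\pi^{-1/2}h^{-1/4}\sin(k\pi\vartheta+\pi/4)+O(1/k).
\]
The sine takes finitely many values, none of which is zero by the
hypothesis on $\vartheta$. So for large $k$, problem (\ref{ode}) has a
unique solution, and $\xi\|u_k\|\le C\|f_k\|$. Multiplying (\ref{ode})
by $\bar u_k$ and integrating gives $\|u_k'\|\le C\|f_k\|$. The series
therefore converges in $H_0^1(\Omega;K)$.

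The Fredholm alternative applies to each of the finitely many remaining
modes. Since $\mathrm{Ai}/\mathrm{Bi}$ is strictly decreasing on
$[0,\infty)$, a given mode has a null solution for at most one value of
$h_1$. \hfill$\square$

\section{Nonexistence for smooth sources}

Let $P\in\partial\Omega$ lie on the sonic curve. We call $P$ an
\emph{acute junction} if, after a translation of $P$ to the origin and
possibly reflections in the coordinate axes, $\Omega$ is given near $P$
by $y>g(x)$, where $g$ is smooth, and
\begin{equation}\label{acute}
K\left(x,g(x)+z\right)=-k_1x+k_2z+O(x^2+z^2),\qquad k_1,k_2>0.
\end{equation}
For $K=y$ this says that $\Omega^-$ has an interior angle strictly
between $0$ and $\pi/2$ at $P$. For $K=x-y^2$, a disc centered at the
origin has two acute junctions.

\bigskip

\textbf{Theorem 7}. \emph{Let $\Omega$ have an acute junction $P$, and
be otherwise arbitrary. There is an infinite-dimensional space of
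functions $f\in C^\infty(\overline\Omega)$, supported in any prescribed
neighborhood of $P$, no nonzero member of which admits a weak solution
of the Dirichlet problem.}

\bigskip

\emph{Proof}. We construct waves which carry a nonzero flux into $P$.

\emph{Step 1. Formal solutions.} For $x>0$ put $z=y-g(x)$,
$\tau=\sqrt x$, $\zeta=z/x$ and $\Lambda=k_2\zeta-k_1$. Then
$\partial_y=\tau^{-2}\partial_\zeta$ and
$K\sim\tau^2(\Lambda+O(\tau^2))$, with Taylor coefficients polynomial
in $\zeta$. For $\omega>0$,
\[
e^{-2i\omega/\tau}\,\partial_x\,e^{2i\omega/\tau}
=\tau^{-3}\left[-i\omega+\tau\left(\tfrac12\tau\partial_\tau
-(\zeta+g'(\tau^2))\partial_\zeta\right)\right].
\]
It follows that
\[
L\left(e^{2i\omega/\tau}\tau^\sigma a(\zeta)\right)\sim
e^{2i\omega/\tau}\tau^{\sigma-4}\sum_{j\ge0}\tau^jM_j(\sigma)a,
\]
where the $M_j(\sigma)$ are differential operators in $\zeta$ with
polynomial coefficients. The first two are
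\[
M_0a=a''-\omega^2\Lambda a,
\]
\[
M_1(\sigma)a=-i\omega\left[(\sigma-\tfrac12)\Lambda a
-(\zeta+g'(0))\left(\Lambda a'+(\Lambda a)'\right)\right].
\]

Let $\mathcal S_0$ be the space of Schwartz functions on $[0,\infty)$
which vanish at $0$. The function
\[
A(\zeta)=\mathrm{Ai}\left((\omega^2k_2)^{1/3}(\zeta-k_1/k_2)\right)
\]
satisfies $M_0A=0$. It lies in $\mathcal S_0$ for an infinite sequence
of values $\omega=\omega_n$, determined by the zeros of $\mathrm{Ai}$.
Denote the corresponding functions by $A_n$. Integration by parts gives
\begin{equation}\label{orth}
\omega_n^2\int_0^\infty\Lambda A_nA_l\,d\zeta
=-\delta_{nl}\int_0^\infty(A_n')^2d\zeta .
\end{equation}
Fix $n$ for the moment. Since $(\Lambda A'+(\Lambda A)')A=(\Lambda
A^2)'$, we also have
\begin{equation}\label{solv}
\int_0^\infty A\,M_1(\sigma)A\,d\zeta
=-i\omega\left(\sigma+\tfrac12\right)\int_0^\infty\Lambda A^2d\zeta .
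\end{equation}
This vanishes exactly for $\sigma=-1/2$.

As $\Lambda\to+\infty$, the operator $M_0$ with the Dirichlet condition
is self-adjoint with compact resolvent. For a Schwartz function $F$,
the equation $M_0a=F$ has a solution in $\mathcal S_0$ precisely when
$F$ is orthogonal to $A$; the rapid decay of $a$ follows by comparison.
Put $a_0=A$, and solve successively
\[
M_0a_j=-\sum_{l=1}^jM_l\left(j-l-\tfrac12\right)a_{j-l},\qquad j\ge1 .
\]
For $j=1$ the right side is orthogonal to $A$ by (\ref{solv}). For
$j\ge2$ it can be made so, again by (\ref{solv}), by adding a multiple
of $A$ to $a_{j-1}$.

\emph{Step 2. Smooth sources.} By Borel's lemma there is a smooth
function $a(\tau,\cdot)$, with values in $\mathcal S_0$, whose Taylor
series at $\tau=0$ is $\sum\tau^ja_j$. Let $\theta$ be a cut-off with
small support, equal to $1$ near $P$. Define
\[
w_n=\theta\,e^{2i\omega_n/\tau}\tau^{-1/2}a(\tau,\zeta)
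\quad\mbox{for }x>0,\qquad w_n=0\quad\mbox{for }x\le0 .
\]
By the rapid decay in $\zeta$, the function $w_n$ is smooth on
$\overline\Omega\setminus\{P\}$. It vanishes on
$\partial\Omega\setminus\{P\}$. Near $P$, the function $Lw_n$ and all
its derivatives are $O(\tau^N(1+\zeta)^{-N})$ for every $N$. Thus
$Lw_n$, computed pointwise, extends to an element of
$C^\infty(\overline\Omega)$.

\emph{Step 3. The flux.} Let $w=\sum d_nw_n$ be a finite nontrivial
combination, and let $f=Lw$ pointwise. Let
$\chi_\varepsilon=\chi(x/\varepsilon)$, where $\chi$ is smooth and
rises from $0$ to $1$ on $[1,2]$. Then $\chi_\varepsilon w\in
H_0^1(\Omega;K)$, and
\[
\langle L(\chi_\varepsilon w)-f,v\rangle
=\iint K\chi_\varepsilon'\left(w_x\bar v-w\bar v_x\right)dxdy
-\left((1-\chi_\varepsilon)f,v\right).
\]
On the support of $\chi_\varepsilon'w$ we have, for every $N$,
\[
|K|\le C\varepsilon(1+\zeta),\qquad
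|w|+\varepsilon^{3/2}|w_x|\le C_N\varepsilon^{-1/4}(1+\zeta)^{-N},
\]
and $dxdy=x\,dxd\zeta$. Consequently
\[
\bigl\||K|^{1/2}\chi_\varepsilon'w\bigr\|
+\|zK\chi_\varepsilon'w_x\|\le C\varepsilon^{1/4}.
\]
Hardy's inequality bounds the $L^2$ norm of $v/z$ near $P$ by
$2\|v_y\|$. Also $\|(1-\chi_\varepsilon)f\|\to0$. Hence
$\|L(\chi_\varepsilon w)-f\|_*\to0$ as $\varepsilon\to0$.

On the other hand,
\[
\operatorname{Im}(f,\chi_\varepsilon w)
=-\int\chi_\varepsilon'(x)
\left[\int K\operatorname{Im}(\bar ww_x)\,dy\right]dx .
\]
By (\ref{orth}) the cross terms in the bracket vanish to leading order,
and the bracket equals
\[
\sum_n\frac{|d_n|^2}{\omega_n}\int_0^\infty(A_n')^2d\zeta+O(\tau).
\]
So $\operatorname{Im}(f,\chi_\varepsilon w)$ has a nonzero limit. By
(\ref{flux}), $f$ admits no weak solution. In particular $f\ne0$, so
the functions $Lw_n$ are linearly independent. \hfill$\square$

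\section{Star-shaped domains}

Let $K=x-y^2$. Suppose that $x\ge0$ on $\Omega$, that the origin lies
on $\partial\Omega$, and that $\overline\Omega$ is invariant under the
flow $(xe^{-\alpha t},ye^{-\beta t})$, $t\ge0$, where
$\alpha>3\beta>0$. Under these hypotheses, Lemma 2.1 and Theorem 2.2 of
\cite{O2} assert inequality (\ref{apriori}) and unique weak solvability
whenever $|K|^{-1/2}f\in L^2$. Theorem 5 and Corollary 6 of \cite{O1}
assert the corresponding inequality and existence with the weight $y^2$
in place of $|K|$. (We use the numbering of the arXiv versions.)

\bigskip

\textbf{Corollary 8}. \emph{These four assertions fail on the domain}
\[
\Omega=\{0<y<1,\ 0<x<2y^2\}.
\]
\emph{The two assertions of \cite{O2} also fail on the rectangle
$(0,2)\times(0,1)$.}

\bigskip

\emph{Proof}. Both domains satisfy the stated hypotheses, both are
regular, and both have an acute junction at $(1,1)$. Near an acute
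junction, in the coordinates of (\ref{acute}), $\Omega^-$ is a wedge in
$x>0$ lying between the boundary and the sonic curve. The
characteristics there are nearly vertical. The two segments at a wall
point both rise from it, with opposite signs of $dx/dy$. So $x$ is
monotone through wall points as well as through turning points.

It follows that a ray which is moving toward the junction inside the
wedge does so forever, and is not closed. By Theorem 4, for a disc $B$
in the wedge there is an $f\in L^2(B)$ having no weak solution. This
$f$ belongs to both weighted classes. On the first domain $|K|\le y^2$,
so a solution in $H^1_0(\Omega;y^2)$ would be a weak solution in our
sense. The inequalities fail because they imply existence.
\hfill$\square$

\bigskip

\textbf{Remarks}. \emph{i)} The proofs in \cite{O1} and \cite{O2} use
an auxiliary function $v$ which, near the origin, satisfies $\alpha
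xv_x+\beta yv_y=Mv$, where $M=(\alpha-3\beta)/2-\delta$ and $\delta>0$.
Thus $v=y^{M/\beta}\varphi(xy^{-\alpha/\beta})$ for $y>0$. Unless
$\varphi$ is constant, the integral of $y^2v_x^2$ diverges like
$\int_0y^{-1-2\delta/\beta}dy$. So $v$ does not in general have the
finite energy which those proofs require.

\medskip

\emph{ii)} Star-shapedness is equally insufficient for the Tricomi
equation. The rectangles $(-\ell,0)\times(-h,h_1)$ are invariant under
all flows of the above kind, yet by Theorem 6 inequality
(\ref{apriori}) fails on almost all of them. Uniqueness can fail as
well. A nontrivial solution of $Y''=(\pi/\ell)^2yY$ with $Y(h_1)=0$ has
negative zeros, and if $-h$ is one of them, then $Y(y)\sin(\pi x/\ell)$
is a smooth null solution. We have not been able to compare these
examples with the exact hypotheses of \cite{LMP}, as amended in its
erratum, or of \cite{LMoP}. Whatever those hypotheses are, a regular
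domain which satisfies (\ref{apriori}), for an operator of our class,
must satisfy the conclusion of Theorem 4.

\section{Appendix. Waves concentrated along a path}

We first recall Cibrario's normal form \cite{C}, with a proof. Near a
turning point, solve the equation $K=-p^2$ for $y=\eta(x,p^2)$. Denote
the two partial derivatives of $\eta$ by $\eta_1$ and $\eta_2$; then
$\eta_2=-1/K_y\ne0$. The characteristic equation $dx=p\,dy$ becomes the
regular equation
\[
\frac{dx}{dp}=\frac{2p^2\eta_2}{1-p\eta_1}.
\]
It has an analytic first integral $x-\frac23\eta_2p^3+O(p^4)$. Split
this into its even and odd parts in $p$, as $X+p^3Z$. Then $X$ and
$Z\ne0$ are analytic functions of $(x,p^2)$, hence of $(x,y)$.

With $Y=(\frac32|Z|)^{2/3}K$, the pair $(X,Y)$ is a coordinate system
in which the characteristics are
\begin{equation}\label{normal}
X\pm t=\mbox{const.},\qquad t=\tfrac23(-Y)^{3/2}.
\end{equation}
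So the principal symbol is a multiple of the Tricomi symbol for $Y<0$,
and by analyticity for $Y\ge0$ also. That is, the form $-\langle
Lu,v\rangle$ becomes
\[
\iint\rho\left(Yu_X\bar v_X+u_Y\bar v_Y\right)dXdY,\qquad\rho>0 .
\]
In two dimensions the determinant of the coefficient matrix is
invariant, so $K=\rho^2Y$ and $m=\rho^{-1/2}|Y|^{-1/4}$. A direct
computation shows that
\begin{equation}\label{conj}
L(\rho^{-1/2}U)=\rho_1\left(YU_{XX}+U_{YY}\right)+\rho_2U
\end{equation}
with smooth coefficients $\rho_1$, $\rho_2$.

Now let $\gamma$ be a path on $\gamma_{s_0}$ which starts on $I$, with
segments numbered $0,\dots,n$. Let $G$ and $c_j$ be as in the proof of
Theorem 2. Let the cut-off $\chi=(\chi_j)$ be smooth and real, and
constant near each vertex, with the same value on the two segments
which meet there.

\bigskip

\textbf{Proposition 9}. \emph{Assume one of the following:}

\emph{i) $\chi$ vanishes near both ends of $\gamma$;}

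\emph{ii) $\chi$ vanishes near the initial point and is constant near
the terminal point, which is absorbing;}

\emph{iii) $\gamma$ is one period of a closed ray, the return map is
the identity near $s_0$, $c_n=1$, and $\chi\equiv1$.}

\emph{Let $\mathcal V=H_0^1(\Omega;K)$; in case i), if $\gamma$ has no
vertices, $\mathcal V$ may be arbitrary. Then for all sufficiently
small $I'$ there are functions $w\in H_0^1(\Omega;K)$, linear in $b\in
C_0^\infty(I')$, which satisfy (\ref{beam}) with $\|r\|_*\to0$ as
$\lambda\to\infty$.}

\bigskip

\emph{Proof}. We start from $W=\sum c_j\chi_jmG(\phi_j)$, each term
being set equal to zero off its strip. In case iii) we have
$\phi_n=\phi_0$, so the last term joins the first smoothly across $I$.
We modify $W$ only in small neighborhoods of the turning points and of
the absorbing point. These are chosen disjoint from $Q$, and so that
$\chi$ is constant in them.

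\emph{Step 1. Segments.} By (\ref{J}) the field $m^2J\phi$ is
divergence-free, and $J\phi\cdot\nabla\phi=0$. This gives the exact
identity
\begin{equation}\label{exact}
L\left(\chi mG(\phi)\right)
=G(\phi)L(\chi m)+2\chi'm\,\partial_y[G(\phi)].
\end{equation}
Consider a term of the form $FG(\phi)$, where $F$ is bounded,
independent of $\lambda$, and supported in a compact subset of
$\{K<0\}$. It tends weakly to zero in $L^2$. Away from the sonic curve,
$\|\cdot\|_K$ controls the local $H^1$ norm. This remains true up to
the boundary in the Dirichlet case, after extension by zero. By
Rellich's theorem, $\|FG(\phi)\|_*\to0$.

\emph{Step 2. Wall points.} The two terms of $W$ which meet at a wall
point sum to a constant multiple of $m[G(\phi_{j-1})-G(\phi_j)]$. This
function is smooth up to the boundary and vanishes on it, so no
modification is needed.

\emph{Step 3. Turning points.} On the outgoing segment $J\phi_j$ points
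away from the sonic curve. Replacing $X$ by $-X$ if necessary, we
therefore have
\[
\phi_{j-1}=\Phi(X-t),\qquad\phi_j=\Phi(X+t),\qquad\Phi'>c>0 .
\]
Put $F=G\circ\Phi$, extended by zero. Up to a constant factor, the two
terms of $W$ sum to $\rho^{-1/2}U_0$, where
\[
U_0=|Y|^{-1/4}\left[F(X-t)-iF(X+t)\right]\ \mbox{ for }Y<0,\qquad
U_0=0\ \mbox{ for }Y>0 .
\]
By nonstationary phase, the $L^2$ norm of the Fourier transform
$\hat F$ on $\{\xi\le c\lambda\}$ tends to zero. Define
\[
U=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_{c\lambda}^\infty
\xi^{1/6}\mathrm{Ai}(\xi^{2/3}Y)\,e^{iX\xi}\hat F(\xi)\,d\xi .
\]
This is a smooth solution of $YU_{XX}+U_{YY}=0$.

The multiplier $\xi^{1/6}\mathrm{Ai}(\xi^{2/3}Y)$ is bounded by
$C|Y|^{-1/4}$. For fixed $Y>0$ it tends to zero as $\xi\to\infty$. For
fixed $Y<0$,
\[
2\sqrt\pi\,e^{-i\pi/4}\xi^{1/6}\mathrm{Ai}(\xi^{2/3}Y)
=|Y|^{-1/4}\left(e^{-i\xi t}-ie^{i\xi t}\right)+O(1/\xi).
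\]
By Plancherel's theorem, the $L^2(dX)$ norm of $U-U_0$ is at most
$C|Y|^{-1/4}$, and it tends to zero for each $Y\ne0$. By dominated
convergence, $R=\rho^{-1/2}(U-U_0)$ tends to zero in $L^2$ of the
chart.

Let $\theta$ be a cut-off supported in the chart and equal to $1$ near
the turning point. Take $I'$ so small that the two strips meet the
sonic curve in the interior of $\{\theta=1\}$. Replace $\rho^{-1/2}U_0$
by the smooth function $\rho^{-1/2}[\theta U+(1-\theta)U_0]$. By
(\ref{conj}) and (\ref{exact}), $L$ applied to this function equals
\[
\theta\rho_2U+(1-\theta)\frac{Lm}{m}\rho^{-1/2}U_0+[L,\theta]R .
\]
The second term is covered by step 1. In the first we may replace $U$
by $U_0$. Its part in $|Y|<\varepsilon$ then has $L^2$ norm
$O(\varepsilon^{1/4})$ uniformly in $\lambda$, and the rest is covered
by step 1. For the third term, integration by parts gives
\[
\langle[L,\theta]R,v\rangle=-\iint R\left(2K\theta_x\bar v_x
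+2\theta_y\bar v_y+(L\theta)\bar v\right)dxdy,
\]
which is bounded by $C\|R\|\,\|v\|_K$. So all three terms tend to zero
in $\|\cdot\|_*$.

\emph{Step 4. An absorbing point.} By uniqueness for the characteristic
equation, the boundary there belongs to the family opposite to that of
the last segment. Let $\alpha$ be a first integral of that family with
$d\alpha\ne0$, zero on the boundary and positive in $\Omega$. Near the
point, multiply the last term of $W$ by $\Theta(\alpha/\varepsilon)$,
where $\Theta$ is smooth, vanishes near $0$, and equals $1$ on
$[1,\infty)$. Applying (\ref{J}) to both families gives
\[
L(m\Theta G)=\Theta G\,Lm
+2\varepsilon^{-1}m\,\Theta'G'\,J\phi_n\cdot\nabla\alpha .
\]
Take $\varepsilon=\lambda^{-4}$. The first term differs by $o(1)$ in
$L^2$ from a term covered by step 1. The second is
$O(\lambda/\varepsilon)$ and is supported in a boundary layer of area
$O(\varepsilon)$. By Poincar\'e's inequality, the $L^2$ norm of $v\in
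H_0^1(\Omega;K)$ on that layer is at most $C\varepsilon\|v\|_K$. So the
second term has $\|\cdot\|_*$-norm
$O(\lambda\varepsilon^{1/2})=O(1/\lambda)$.

The resulting function $w$ is smooth, vanishes on $\partial\Omega$, and
its support meets $\partial\Omega$ only near wall points. Hence $w\in
H^1_0(\Omega;K)$, and (\ref{beam}) holds. \hfill$\square$

\end{document}
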